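# Sort, then hash once: a short proof of the reductions from 3SUM to Set Disjointness and Set Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopelowitz, Pettie and Porat reduced 3SUM to offline Set Disjointness and offline Set Intersection, losing only a constant factor in running time. We give a short, self-contained proof of both reductions, with the same parameters, for every word length and with zero error. The proof uses no pairwise independence, no balanced hashing and no primes. Its one probabilistic fact about hashing is that a fixed nonzero integer has a uniformly distributed hash value.

## 1. The theorem

We work on a word RAM with word length $w=\Omega(\log n)$. Algorithms are randomized with zero error, and time means worst-case expected time.

**3SUM.** The input is a set $A$ of $n$ integers of absolute value below $2^w$. Call $(a,b,c)\in A^3$ *exact* if $a+b=c$. An exact triple is a *solution* if its entries are distinct, and *degenerate* otherwise. The task is to decide whether there is a solution. There are at most $3n$ degenerate triples, since each has the form $(x,x,2x)$, $(0,x,x)$ or $(x,0,x)$.

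**The set problems.** The input is an indexed family $\mathcal F$ of subsets of a universe $U$, each given as a list, and a list of $q$ queries. Each query names two sets of $\mathcal F$.

- *Set Disjointness* asks, for each query, whether its two sets intersect.
- *Set Intersection* also has a threshold $t\ge1$. It asks for all pairs (query, element of that query's intersection), or for any $t$ of them if there are more than $t$.

Define the size of an instance as
$$N=|\mathcal F|\cdot(\text{bound on the set size})+q+t,$$
with $t=0$ for Set Disjointness.

**Theorem** ([KPP16, Theorems 1.4 and 1.5]).

**(a)** *Fix $0<\gamma<1$. 3SUM can be solved in $O(N)$ expected time plus one call to Set Disjointness, with sets of size $O(n^{1-\gamma})$ and*
$$|U|=\Theta(n^{2-2\gamma}),\qquad |\mathcal F|=\Theta(n\log n),\qquad q=\Theta(n^{1+\gamma}\log n).$$

**(b)** *Fix $0\le\gamma<1$ and $\delta>0$. 3SUM can be solved in $O(N)$ expected time plus, in expectation, at most two calls to Set Intersection, with sets of size $O(n^{1-\gamma})$ and*
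$$|U|=\Theta(n^{1+\delta-\gamma}),\quad |\mathcal F|=\Theta(n^{(1+\delta+\gamma)/2}),\quad q=\Theta(n^{1+\gamma}),\quad t=O(\lceil n^{2-\delta}\rceil).$$

*Consequently, for any function $f$, if 3SUM requires expected time $\Omega(n^2/f(n))$, then so does each of these two problems.*

Alman and Vassilevska Williams have refuted the 3SUM conjecture [AV26]. The theorem remains useful because it holds for every $f$: it transfers the whole of any speedup for the set problems to 3SUM.

## 2. Previous proofs and what is new

**The original proof.** Building on Pătraşcu [Pat10], the proof in [KPP16] uses two hash functions. One forms buckets and the other compresses them. The argument first assumes a hash family that is linear, balanced and pairwise independent. No such family exists, so the argument is then repaired using:

1. Dietzfelbinger's theorem on pairwise independent hashing [Die96];
2. the lemma of Baran, Demaine and Pătraşcu that few elements fall into overloaded buckets [BDP08];
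3. a separate search for solutions involving those elements;
4. an almost-linearity lemma with an offset, and nine combinations of carries for the two functions.

Later variants keep the scheme of two hash functions with almost balanced buckets [GLP19, HKW26]. The original is the only proof I know of that gives the theorem at full strength.

**Other reductions.**

- Fischer, Kaliciak and Polak [FKP24] give deterministic reductions. They use a sorting-based self-reduction to triples of blocks, and a modulus built prime by prime using the FFT. Their theorems concern polynomially bounded integers, keep only part of the saving in the exponent, and require $\delta\le1-\gamma$ in (b).
- Majdoddin [Maj26] keeps the saving deterministically up to a factor $n^{o(1)}$, using adaptive calls to an oracle that counts intersections.
- Chan and Xu [CX24, Appendix A] give a short reduction from 3SUM to sparse triangle problems. Their bounds are in terms of the number of edges and hold up to subpolynomial factors, rather than for the parameter ranges above.

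One could shorten [FKP24] by hashing modulo a random prime of size about $M$. The standard analysis then needs an estimate on the density of primes, and gives false-positive probability $O(w/M)$ instead of $O(1/M)$. Compensating multiplies $|U|$ by $w$ and $|\mathcal F|$ by $\sqrt w$, so this shortcut does not give the theorem either.

**What is new.** The contribution is the proof. If the buckets are intervals of the sorted input, they are balanced by construction, and one merge finds the relevant pairs of buckets. The remaining hash function then only has to reject one inexact triple at a time. For that it suffices that a single hash value is uniform, which takes a few lines to prove. The one remaining carry is absorbed into the sets.

This removes items 1–3 above and reduces item 4 to an elementary fact about floors. It also avoids the three-way self-reduction, the primes and the FFT of [FKP24], although our reduction is randomized. No result from the cited papers is used.

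The individual devices are known. Sorted blocks are used for 3SUM in [GP18, LVWW16], and in this setting in [FKP24]. The hash function is a form of multiplicative hashing [Die96, DHKP97], applied to 3SUM in [BDP08]. Splitting a shift into its high and low halves comes from [Pat10, KPP16].

## 3. The construction

Both parts use the same construction. Put
$$s=\lceil n^{1-\gamma}\rceil,\qquad R=\lceil n/s\rceil=\Theta(n^\gamma).$$
Let $m\ge2$ be a power of two, chosen in Section 4, and put $M=m^2$.

### Step 1: sort

Sort $A$ and cut $\mathbb Z$ into intervals $I_1,\dots,I_R$ such that each block $A_i=A\cap I_i$ has at most $s$ elements. A *test* is a tuple $(b,i,j)$ with $b\in A$ and
$$(I_i+b)\cap I_j\ne\emptyset.$$
We say that it *contains* the at most $s^2$ triples in $A_i\times\{b\}\times A_j$. A triple lies in at most one test.

**Lemma 1.** *Every exact triple lies in a test. There are between $nR$ and $2nR$ tests, and they can be listed in $O(nR)$ time.*

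*Proof.* If $a+b=c$ with $a\in A_i$ and $c\in A_j$, then $c\in(I_i+b)\cap I_j$.

Now fix $b$. The partitions $\{I_i+b\}$ and $\{I_j\}$ each have $R-1$ cut points. Together these points cut $\mathbb Z$ into between $R$ and $2R-1$ intervals, which are exactly the nonempty sets $(I_i+b)\cap I_j$. Merging the two sorted lists of cut points finds them in $O(R)$ time. ∎

### Step 2: hash

Let $W=2^{w+2}$. Choose $r$ uniformly from $\{0,\dots,MW-1\}$, and define $h:\mathbb Z\to\mathbb Z_M$ by
$$h(x)=\lfloor rx/W\rfloor \bmod M.$$
We will have $M=n^{O(1)}$, so hashing an input number takes $O(1)$ word operations. Say that $(a,b,c)\in A^3$ *passes* if
$$h(c)-h(a)-h(b)\in\{0,1\}\quad\text{in }\mathbb Z_M.$$

**Lemma 2.** *An exact triple always passes. Any other triple passes with probability at most $4/M$.*

*Proof.* Let $d=c-a-b$, so $|d|<W$. The floor of a sum of three reals exceeds the sum of their floors by $0$, $1$ or $2$, and by $0$ or $1$ if one of the reals is zero. Since $c=a+b+d$, we have in $\mathbb Z_M$
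$$h(c)-h(a)-h(b)=h(d)+\varepsilon,\qquad \varepsilon\in\{0,1,2\}.$$
If $d=0$, then $h(d)=0$ and $\varepsilon\le1$, so the triple passes.

Suppose $d\ne0$. Passing requires $h(d)\in\{-2,-1,0,1\}$, so it suffices to show that $h(d)$ is uniform. The residue $rd\bmod MW$ is uniform over the multiples of $g=\gcd(d,MW)$ in $[0,MW)$. As $g$ is a power of two smaller than $W$, it divides $W$. The residue is therefore equally likely to lie in each interval $[kW,(k+1)W)$ with $0\le k<M$. The index $k$ of its interval is $h(d)$. ∎

### Step 3: shift

Take $U=\mathbb Z_M$. For $1\le i,j\le R$ and $0\le u,v<m$, form the sets
$$S_{i,u}=h(A_i)+u+\{0,1\},\qquad T_{j,v}=h(A_j)-mv.$$
For each test $(b,i,j)$, write $h(b)=u+mv$ with $0\le u,v<m$, and make the query $(S_{i,u},T_{j,v})$.

The equation $h(a)+u+\varepsilon=h(c)-mv$ is the same as $h(c)-h(a)-h(b)=\varepsilon$. Hence
$$S_{i,u}\cap T_{j,v}=\{\,h(c)-mv:\ (a,b,c)\text{ is a passing triple of the test}\,\}.\tag{1}$$

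This instance has a universe of size $m^2$, a family of $2Rm$ sets of size at most $2s$, and $\Theta(nR)$ queries.

To write it down, sort each $h(A_i)$ and $h(A_i)+\{0,1\}$ once, remove duplicates, and output their cyclic shifts. The total time is $O(n\log n+Rms+nR)$. In both applications below $Rms\ge n^{1+\Omega(1)}$, so this is linear in the size of the instance.

## 4. The two reductions

### Proof of (a)

Let $m$ be the least power of two that is at least $3s$. Keep the tests fixed, and perform Steps 2 and 3 independently $L=\lceil\log_2n\rceil$ times. Put all the sets and queries into one Set Disjointness instance over $\mathbb Z_M$. It has
$$|U|=\Theta(n^{2-2\gamma}),\qquad |\mathcal F|=2RmL=\Theta(n\log n),\qquad q=\Theta(n^{1+\gamma}\log n).$$

A test *survives* if all $L$ of its intersections are nonempty. Check the surviving tests one by one, stopping at the first solution. To check $(b,i,j)$, merge $A_i+b$ with $A_j$, which finds all its exact triples in $O(s)$ time. By Lemmas 1 and 2 and equation (1), every solution lies in a surviving test, so the answer is always correct.

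Consider a test with no exact triple. By (1), Lemma 2 and a union bound, each of its intersections is nonempty with probability at most $4s^2/m^2<1/2$. It therefore survives with probability at most $1/n$. Thus the checked tests comprise:

- at most $2R$ with no exact triple, in expectation;
- at most $3n$ containing a degenerate triple;
- at most one containing a solution.

The expected checking time is $O(ns)=O(N)$. ∎

### Proof of (b)

Let $m$ be the least power of two with $m^2\ge n^{1+\delta-\gamma}$. The construction then has
$$|U|=\Theta(n^{1+\delta-\gamma}),\qquad |\mathcal F|=\Theta(n^{(1+\delta+\gamma)/2}),\qquad q=\Theta(n^{1+\gamma}).$$

We may assume that the tests contain at most $3n^{2-\delta}$ degenerate triples. For $\delta\le1$ this is automatic. For $\delta>1$, locate by binary search the at most $3n$ tests containing a degenerate triple, and check them by merging. This costs $O(n\log n+ns)=O(N)$, since now $|\mathcal F|=\Omega(n)$. If they contain a solution, stop. Otherwise discard them, replacing their queries by queries on the empty set.

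Let $Z$ count the triples in the tests that pass but are not solutions. By Lemmas 1 and 2,
$$\mathbb E Z\le\mu:=2nR\cdot s^2\cdot\frac4M+3n^{2-\delta}=O(n^{2-\delta}).$$
Call Set Intersection with threshold $t=\lceil2\mu\rceil$.

Suppose that it reports an element $e$ for the test $(b,i,j)$. The triples giving rise to $e$ in (1) are exactly those with
$$a\in A_i,\quad h(a)\in\{e-u,\ e-u-1\},\qquad c\in A_j,\quad h(c)=e+mv.$$
Group the elements of $A$ by (block, hash value) in an ordinary dictionary. Three lookups then let us enumerate these triples in constant expected time each.

Do this for every reported pair, stopping at the first solution. Each pair yields at least one passing triple, and different pairs yield different triples. So at most $Z+1$ triples are examined. There are three outcomes.

1. A solution is found. Answer *yes*.
2. No solution is found and fewer than $t$ pairs were reported. Then the report was complete, so every passing triple in the tests was examined. Answer *no*.
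3. No solution is found and $t$ pairs were reported. Repeat with a fresh $r$.

The answer is always correct. Outcome 3 implies $Z\ge t$, which has probability at most $1/2$ by Markov's inequality. The rounds are independent, so there are at most two in expectation. Each takes one call and $O(N+\mu)=O(N)$ further expected time. ∎

## 5. The lower-bound form

Let $\tau$ be the expected running time of an algorithm for either set problem with the stated parameters. Section 4 solves 3SUM in expected time $O(\tau+N)$. If the algorithm is charged for its input and output, as is implicit in [KPP16], this is $O(\tau)$, and the last sentence of the theorem follows.

For completeness, we check that this convention is unnecessary. For large $n$ we have $|U|\ge2s$ and $qs\ge t$. Take $k=\min(\lfloor|\mathcal F|/2\rfloor,q)$ separate copies of the pair
$$\{0,2,\dots,2s-2\},\qquad\{1,3,\dots,2s-1\}.$$
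Query each pair, repeating queries as needed to reach $q$. All intersections are empty. But any single entry of these sets, or any single query, can be altered to create a nonempty intersection. A zero-error algorithm must therefore read them all. For Set Intersection it must also write $t$ pairs when all the sets are equal and have size $s$.

Since $qs=\Theta(n^2)$, we get
$$\tau=\Omega(ks+q+t)=\Omega(\min(N,n^2)).$$
If $N\le n^2$, our reduction solves 3SUM in expected time $O(\tau)$. If $N>n^2$, merging $A+b$ with $A$ for every $b\in A$ solves it in time $O(n^2)=O(\tau)$. In both cases a lower bound of $\Omega(n^2/f(n))$ for 3SUM gives $\tau=\Omega(n^2/f(n))$. ∎

## References

- **[AV26]** J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
- **[BDP08]** I. Baran, E. D. Demaine and M. Pătraşcu. Subquadratic algorithms for 3SUM. *Algorithmica* 50(4), 2008.
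- **[CX24]** T. M. Chan and Y. Xu. Simpler reductions from Exact Triangle. SOSA 2024. arXiv:2310.11575.
- **[Die96]** M. Dietzfelbinger. Universal hashing and $k$-wise independent random variables via integer arithmetic without primes. STACS 1996.
- **[DHKP97]** M. Dietzfelbinger, T. Hagerup, J. Katajainen and M. Penttonen. A reliable randomized algorithm for the closest-pair problem. *J. Algorithms* 25(1), 1997.
- **[FKP24]** N. Fischer, P. Kaliciak and A. Polak. Deterministic 3SUM-hardness. ITCS 2024. arXiv:2310.12913.
- **[GLP19]** I. Goldstein, M. Lewenstein and E. Porat. On the hardness of set disjointness and set intersection with bounded universe. arXiv:1910.00831, 2019.
- **[GP18]** A. Grønlund and S. Pettie. Threesomes, degenerates, and love triangles. *J. ACM* 65(4), 2018.
- **[HKW26]** J. A. Huang, Y. K. Ko and C. Wang. Quantum fine-grained lower bounds for SetDisjointness via sub-linear reductions from 3SUM. arXiv:2609.40293, 2026.
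- **[KPP16]** T. Kopelowitz, S. Pettie and E. Porat. Higher lower bounds from the 3SUM conjecture. SODA 2016. Theorem numbers refer to arXiv:1407.6756.
- **[LVWW16]** A. Lincoln, V. Vassilevska Williams, J. R. Wang and R. Williams. Deterministic time-space trade-offs for $k$-SUM. ICALP 2016.
- **[Maj26]** R. Majdoddin. Thin matrix products up to $D\le N^{0.172}$ and lossless reductions for 3SUM, Exact Triangle and APSP, with 3SUM over abelian groups and a dichotomy for coordinatewise problems. arXiv:2610.17420, 2026.
- **[Pat10]** M. Pătraşcu. Towards polynomial lower bounds for dynamic problems. STOC 2010.
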